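\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short proof for paths with bounded sums]{A short construction of
infinite paths with bounded sums in a random environment of $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let each edge $e$ of $\Z^2$ carry a weight $Y_eX_e$, where the $X_e$ are
i.i.d.\ with an arbitrary law and the $Y_e$ are independent signs, with one law
on horizontal edges and another on vertical edges. A path adds the weight when
it moves right or up, and subtracts it otherwise. De Santis and Piccioni proved
that, with positive probability, some infinite self-avoiding path from the origin
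keeps its partial sums below a fixed constant in absolute value. We give a short
proof of this theorem, based on comb-shaped paths in the black squares of a
checkerboard. With one more argument the construction also gives bounded sums
that accumulate at zero, without the assumption, made in the original work, that
both sign laws are non-degenerate.
\end{abstract}

\maketitle

\section{Introduction}

Booth and Meester \cite{BM} placed i.i.d.\ signs on the vertices of $\Z^2$ and
asked whether some infinite self-avoiding path has bounded partial sums. They
showed that the answer is yes for nearly fair signs and no for strongly biased
ones. De Santis and Piccioni \cite{DP} studied real weights on the edges, whose
contribution changes sign with the direction of travel. Their main theorem says
that this model has no such phase transition: a path with bounded sums exists for
every bias and every law of the weights, with no moment condition.

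The proof in \cite{DP}, which is the only earlier one we know of, looks for a
direction in which the bias cancels. It approximates this direction by
Dirichlet's theorem and tiles the plane with parallelograms adapted to it. A
local central limit theorem and a maximal coupling make the sums across a
parallelogram symmetric, and the Berry--Esseen inequality shows that they are
large. Since neighbouring blocks share edges, the domination theorem of
\cite{LSS} is then used to pass to independent percolation.

Here we do not try to cancel the bias along the route. A detour that climbs one
column and descends the next collects a sum which is exactly symmetric, whatever
the law of the weights. A square of side $N$ has room for about $N/2$ such
detours, and those of either sign together outweigh the entire boundary of the
square. For bounded weights this is a comparison of $N^{3/2}$ with $N$; for
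general weights it follows from L\'evy's maximal inequality. Thus a large square
can usually be crossed from corner to corner with a sum of whichever sign we
like. The black squares of a checkerboard meet only at corners, so they are
independent. None of the tools listed in the previous paragraph is needed.

We keep the outer scheme of \cite{DP}: follow an oriented path of good blocks,
and cross each block with a sum whose sign is opposite to the current one. The
idea of correcting a sum by detours also has a precedent there, in the unit
cycles used for paths that need not be self-avoiding \cite[Theorem 3]{DP}. The
symmetrization estimates we use are classical, see \cite[Section V.5]{Feller}.
No result of \cite{DP} is assumed.

Section 2 defines the model and states the results. Section 3 proves the one
estimate we need and recalls a standard fact on oriented percolation. Section 4
describes the blocks, and Section 5 contains the proofs of the theorems.

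\section{Main results}

Fix a probability law $\mathcal L$ on $\R$ and $p_o,p_v\in[0,1]$. To the
nearest-neighbour edges $e$ of $\Z^2$ attach mutually independent random
variables $X_e$ and $Y_e$. Each $X_e$ has law $\mathcal L$. Each $Y_e$ takes
values in $\{-1,+1\}$, and $\mP(Y_e=+1)$ equals $p_o$ if $e$ is horizontal and
$p_v$ if $e$ is vertical. The \emph{weight} of $e$ is $\xi_e=Y_eX_e$. Note that
$|\xi_e|$ has the same law for all edges.

The \emph{increment} of a step across $e$ is $\xi_e$ if the step goes right or
up, and $-\xi_e$ if it goes left or down. We write $S_k(\gamma)$ for the sum of
the first $k$ increments of a path $\gamma$, and $S(\gamma)$ for the total sum of
a finite path. Let $\Gamma_O$ be the set of infinite self-avoiding paths from the
origin $O$, and put
$$
\Sigma=\inf_{\gamma\in\Gamma_O}\,\sup_{k}|S_k(\gamma)|,\qquad
M_c(p_o,p_v;\mathcal L)=\inf\{M>0:\mP(\Sigma\le M)>0\},
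$$
with $\inf\emptyset=\infty$. The first statement is Theorem 1 of \cite{DP},
together with its almost sure form \cite[Corollary 1(ii)]{DP}.

\begin{theorem}\label{bounded}
For all $p_o,p_v\in[0,1]$ and every law $\mathcal L$ we have
$\mP(\Sigma\le M)\to1$ as $M\to\infty$. In particular
$M_c(p_o,p_v;\mathcal L)<\infty$.
\end{theorem}

The second statement was proved in \cite[Theorem 2]{DP} for $p_o,p_v\in(0,1)$.
It plays no role in the proof of Theorem \ref{bounded}.

\begin{theorem}\label{recurrent}
For all $p_o,p_v\in[0,1]$ and every law $\mathcal L$, almost surely some
$\gamma\in\Gamma_O$ satisfies $\sup_k|S_k(\gamma)|<\infty$ and
$\liminf_{k\to\infty}|S_k(\gamma)|=0$.
\end{theorem}

Suppose that the horizontal weights are a.s.\ equal to a constant $h$ and the
vertical ones to a constant $v$. Then $|h|=|v|$, so one of the staircases (right,
up, right, up, \dots) and (right, down, right, down, \dots) has partial sums
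$h,0,h,0,\dots$, and both theorems hold. Exchanging the axes if necessary, we may
therefore assume from now on that
\begin{equation}\label{nondeg}
\text{the weight of a vertical edge is not a.s.\ constant.}
\end{equation}

\section{Preliminary lemmas}

L\'evy's inequality \cite[Proposition 2.3]{LT} states that the partial sums $W_k$
of independent symmetric random variables satisfy
$\mP(\max_{k\le N}|W_k|>t)\le2\,\mP(|W_N|>t)$ for all $t\ge0$. We write
$x^\pm=\max\{\pm x,0\}$.

\begin{lemma}\label{estimate}
Let $\xi$ be a real random variable which is not a.s.\ constant, and let
$W_k=\sum_{j\le k}(\xi_j-\xi_j')$, where all the $\xi_j,\xi_j'$ are independent
copies of $\xi$. For $N=2n+1$, let $H_1,\dots,H_n$ be independent copies of
$W_N$, and let $B$ be a sum of $4N$ independent copies of $|\xi|$. Then
$$
\lim_{n\to\infty}\mP\Big(\sum_{i=1}^nH_i^+\ge B\Big)=1 .
$$
\end{lemma}

\begin{proof}
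Fix $0<\varepsilon<1/4$ and choose a quantile $t=t_N\ge0$ of the symmetric
variable $W_N$ with
$$
\mP(W_N>t)\le\varepsilon\le\mP(W_N\ge t).
$$
We compare both $\sum H_i^+$ and $B$ with $\varepsilon nt/2$. The number of
indices $i$ with $H_i\ge t$ stochastically dominates a binomial variable with
parameters $n$ and $\varepsilon$. By the weak law of large numbers,
\begin{equation}\label{gain}
\mP\Big(\sum_{i=1}^nH_i^+\ge\varepsilon nt/2\Big)\to1 .
\end{equation}

On the other hand, L\'evy's inequality gives
\begin{equation}\label{levy}
\mP\Big(\max_{k\le N}|W_k|>t\Big)\le4\varepsilon<1 .
\end{equation}
The walk $(W_k)$ is a.s.\ unbounded, because for some $c>0$ it has arbitrarily
long runs of increments larger than $c$. Hence \eqref{levy} forces
$t_N\to\infty$, and we may take $N$ so large that $\mP(|\xi|\le t)\ge1/2$.

Let $J$ be the first index with $|\xi_J|>3t$, and $J=\infty$ if there is none. It
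is independent of $(\xi_j')$. If $J\le N$ and $|\xi_J'|\le t$, then
$|W_J-W_{J-1}|>2t$, so the event in \eqref{levy} occurs. Therefore
$\mP(J\le N)\le8\varepsilon$, and the probability that one of the $4N$ terms of
$B$ exceeds $3t$ is at most $32\varepsilon$. Truncating these terms at $3t$ and
using Markov's inequality, we get
\begin{equation}\label{cost}
\mP(B>\varepsilon nt/2)\le32\varepsilon+
\frac{8N}{\varepsilon n}\,\mE\min\Big\{\frac{|\xi|}{t},3\Big\}.
\end{equation}
Since $N\le3n$ and $t\to\infty$, the last term tends to $0$ by bounded
convergence. As $\varepsilon$ is arbitrary, \eqref{gain} and \eqref{cost} prove
the lemma.
\end{proof}

The second lemma is the classical Peierls estimate for independent oriented
percolation, see \cite[Section 10]{D84} or \cite[Section 4]{D95}.

\begin{lemma}\label{peierls}
Declare the sites $(i,j)\in\Z^2$ with $i+j$ even to be open independently with
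probability $p$. Let $\theta(p)$ be the probability that there is an infinite
sequence of open sites which starts at $(0,0)$ and has steps $(1,\pm1)$. Then
$\theta(p)\to1$ as $p\to1$.
\end{lemma}

\section{A checkerboard tessellation of the plane}

Let $N=2n+1$ and $Q=[0,N]^2$. For $1\le x\le 2n$ let $V_x$ be the sum of the
weights on the column $\{x\}\times[0,N]$, and set
$$
H_i=V_{2i-1}-V_{2i}\quad(1\le i\le n),\qquad
B=\sum_{e\subset\partial Q}|\xi_e| .
$$
Given $K\ge1$, call $Q$ \emph{good} if
\begin{equation}\label{good}
\sum_{i=1}^nH_i^+\ge B,\qquad \sum_{i=1}^nH_i^-\ge B,\qquad
\sum_{e\subset Q}|\xi_e|<K .
\end{equation}
Goodness of $Q+z$, for $z\in\Z^2$, is defined by translation.

\begin{lemma}\label{likely}
The probability that $Q$ is good can be made arbitrarily close to $1$ by the
choice of $N$ and $K$.
\end{lemma}

\begin{proof}
By \eqref{nondeg}, Lemma \ref{estimate} applies to $(H_i)$ and to $(-H_i)$, with
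$\xi$ the weight of a vertical edge. So the first two conditions in \eqref{good}
have probability tending to $1$ as $N\to\infty$. For fixed $N$, the third has
probability tending to $1$ as $K\to\infty$.
\end{proof}

\begin{lemma}\label{cross}
Let $u$ be one of the two left corners of a good square, let $u'$ be one of its
two right corners, and let $s\in\R$. There is a self-avoiding path $\gamma$ from
$u$ to $u'$ in the square such that
$$
\max_k|S_k(\gamma)|\le K\qquad\text{and}\qquad|s+S(\gamma)|\le\max\{|s|,K\}.
$$
\end{lemma}

\begin{proof}
We may take the square to be $Q$. For $I\subset\{1,\dots,n\}$ define a path
$\gamma_I$ as follows (see Figure \ref{comb}). If $u$ is the upper left corner,
begin by descending the left side. Then follow the bottom side from $(0,0)$ to
$(N,0)$, but for each $i\in I$ replace the step from $(2i-1,0)$ to $(2i,0)$ by
the detour
$$
(2i-1,0)\to(2i-1,N)\to(2i,N)\to(2i,0).
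$$
If $u'$ is the upper right corner, finish by climbing the right side.

This path is self-avoiding, so $|S_k(\gamma_I)|\le K$ for all $k$ by
\eqref{good}. Apart from the columns of its detours it uses only edges of
$\partial Q$, whence
$$
\Big|S(\gamma_I)-\sum_{i\in I}H_i\Big|\le B .
$$
If $s\le0$, take $I=\{i:H_i>0\}$; then \eqref{good} gives
$0\le S(\gamma_I)\le K$. If $s>0$, take $I=\{i:H_i<0\}$; then
$-K\le S(\gamma_I)\le0$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\fill[black!12] (0,0) rectangle (7,7);
\fill[black!12] (7,7) rectangle (14,14);
\fill[black!12] (14,0) rectangle (21,7);
\draw[very thick,->] (0,0)--(1,0)--(1,7)--(2,7)--(2,0)--(5,0)--(5,7)--(6,7)
--(6,0)--(7,0)--(7,7)--(10,7)--(10,14)--(11,14)--(11,7)--(14,7)--(14,0)
--(17,0)--(17,7)--(18,7)--(18,0)--(19,0)--(19,7)--(20,7)--(20,0)--(21,0);
\fill (0,0) circle (0.3);
\fill (7,7) circle (0.3);
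\fill (14,7) circle (0.3);
\node[left] at (0,0) {$O$};
\end{tikzpicture}
\caption{Crossings of three squares of side $N=7$, with $I=\{1,3\}$, $\{2\}$ and
$\{2,3\}$.}\label{comb}
\end{figure}

A \emph{chain from $z$} is a finite or infinite sequence of good squares
$Q+z_0,Q+z_1,\dots$ with $z_0=z$ and $z_{k+1}-z_k\in\{(N,N),(N,-N)\}$. Two
consecutive squares of a chain have exactly one point in common, which is a right
corner of the first and a left corner of the second. Non-consecutive squares are
disjoint. We say that $z$ \emph{percolates} if there is an infinite chain from
$z$.

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $\varepsilon>0$. The squares $Q+(Ni,Nj)$ with $i+j$ even have no edges in
common, so they are good independently of one another. By Lemmas \ref{peierls}
and \ref{likely} we can choose $N$ and $K$ so that $O$ percolates with
probability at least $1-\varepsilon$.

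On this event take an infinite chain from $O$. Starting at $O$, cross each square
to the corner it shares with the next one, using Lemma \ref{cross} with $s$ equal
to the sum collected so far. The resulting path is self-avoiding. By induction
its sum lies in $[-K,K]$ at the end of each crossing, and hence in $[-2K,2K]$ at
all times. Thus $\mP(\Sigma\le2K)\ge1-\varepsilon$.
\end{proof}

For Theorem \ref{recurrent} we interrupt the chain from time to time by a
staircase along which the sum must pass close to zero, whatever its value on
entry. The reordering of summands in Step 1 is borrowed from the proof of
\cite[Lemma 4]{DP}.

\begin{proof}[Proof of Theorem \ref{recurrent}]
By reflecting the axes we may assume $p_o,p_v\ge1/2$. Fix $N$ and $K$ with
$\theta:=\mP(O\text{ percolates})>0$. Since $\theta$ can be made arbitrarily
close to $1$, it suffices to find the path a.s.\ on the event that $O$
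percolates.

Let $\mathcal X$ be the support of $\mathcal L$, let
$A=(\mathcal X\cup-\mathcal X)\cap(-K,K)$, and let $G$ be the additive group
generated by $A$. Almost surely, every increment in every good square belongs to
$A$. In particular $A$ is not empty, and we can fix $a\in A\cap\mathcal X$.

\smallskip
\emph{Step 1: the staircases.} Let $m\ge1$. We claim that there is a finite
sequence $a_1,\dots,a_\ell$ in $A$, with $a_1=a_\ell=a$, whose partial sums $w_j$
satisfy:
\begin{itemize}
\item[(i)] $w_\ell=0$, and $|w_j|\le2K$ for all $j$;
\item[(ii)] every point of $G\cap[-2K,2K]$ is within $2^{-m}$ of some $w_j$.
\end{itemize}
Indeed, take a finite $2^{-m}$-net of $G\cap[-2K,2K]$ contained in this set, and
write each of its points $g$ as a sum of non-zero elements of $A$. Order the
summands by taking a positive one when the running sum is $\le0$ and a negative
one otherwise, for as long as this is possible. Up to that moment the running sum
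stays in $[-K,K]$, and afterwards it moves monotonically to $g$. Return to $0$ by
appending the opposite terms in reverse order. Finally, concatenate these
sequences, and put $a,-a$ at the beginning and $-a,a$ at the end.

Let $\sigma_m$ be the path from $O$ whose $j$th step goes right if
$a_j\in\mathcal X$ and down otherwise, for $1\le j\le\ell$. Its first and last
steps go right. Call a translate $\sigma$ of $\sigma_m$ an \emph{$m$-staircase}
if all its increments belong to $A$ and $|S_j(\sigma)-w_j|\le2^{-m}$ for all $j$.
A given translate has this property with probability $\delta_m>0$. Indeed, it is
enough that on its $j$th edge, for each $j$, we have $Y_e=+1$ and that
$X_e\in\mathcal X$ is sufficiently close to $a_j$ (for a step right) or to
$-a_j$ (for a step down).

\smallskip
\emph{Step 2: reaching a staircase.} Let $E_m(z)$ be the event that there is a
finite chain from $z$ such that an $m$-staircase starts at the lower right corner
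of its last square and ends at a percolating vertex. We claim that $E_m(z)$
occurs a.s.\ on the event that $z$ percolates.

By translation invariance take $z=O$. Let $\mathcal F_k$ be generated by the
weights of the edges contained in the half-plane $\{x\le kN\}$, and let
$C_k\in\mathcal F_k$ be the event that there is a chain of $k$ squares from $O$.
On $C_k$ choose such a chain in an $\mathcal F_k$-measurable way, and attach a
translate of $\sigma_m$ to the lower right corner of its last square. Because
$\sigma_m$ begins and ends with a step right, the following three sets of edges
are disjoint: those in $\{x\le kN\}$, those of the translate, and those that
decide whether its endpoint percolates. Hence
$$
\mP(E_m(O)\mid\mathcal F_k)\ge\delta_m\theta\,\mathbf 1_{C_k}.
$$
By L\'evy's zero--one law \cite[Section 14.2]{Williams}, the left side converges
a.s.\ to $\mathbf 1_{E_m(O)}$ as $k\to\infty$. If $O$ percolates then every $C_k$
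occurs, and the claim follows.

\smallskip
\emph{Step 3: the path.} Almost surely the claim of Step 2 holds for all $m$ and
$z$ at once. So, if $O$ percolates, we can follow a finite chain from $O$, then a
$1$-staircase, a finite chain from its endpoint, a $2$-staircase, and so on. We
cross each square by Lemma \ref{cross}, with $s$ the current sum. The path is
self-avoiding, because each staircase, apart from its endpoints, lies in the open
vertical strip between the two chains it joins.

By Lemma \ref{cross} and (i), the sum at the end of any crossing or staircase has
absolute value at most $K+\sum_{m\ge1}2^{-m}\le2K$. Consequently all partial sums
have absolute value at most $4K+1$. All increments of the path lie in $A$, so it
enters the $m$-staircase with a sum $s\in G\cap[-2K,2K]$. By (ii), applied to
$-s$, we have $|s+w_j|\le2^{-m}$ for some $j$. After $j$ steps of this staircase
the sum has absolute value at most $2^{1-m}$. This holds for every $m$, which
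proves the theorem.
\end{proof}

\end{document}
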